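\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\wt}{\widetilde}
\newcommand{\Owhp}{\mathcal{O}_{\mathrm{w.h.p}}}

\title{Scaling positive random matrices: a short proof of concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Landa states that the factors which scale a bounded positive random matrix to prescribed row and column sums concentrate around the scaling factors of its mean. Most of its proof is spent on a deterministic stability estimate. We replace that estimate with a lemma whose proof takes a few lines and follows a single number, the largest ratio between two sets of column factors with the same sum. Hoeffding's inequality then gives the theorem with its original hypotheses and probability bound. The error bound also improves: for entries in $[a,b]$, the constant $1+2(b/a)^{7/2}$ becomes $3b/a$, and the dependence on the smallest prescribed row and column sums disappears. Landa's asymptotic rates follow with the same gain.
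\end{abstract}

\section{Introduction}
Let $A\in\mathbb{R}^{M\times N}$ be a matrix with positive entries. Throughout, $\br\in\mathbb{R}^M$ and $\bc\in\mathbb{R}^N$ are positive vectors with a common sum $s=\Vert\br\Vert_1=\Vert\bc\Vert_1$, and $D(\mathbf{v})$ denotes the diagonal matrix formed from a vector $\mathbf{v}$. Matrix scaling asks for row and column multipliers that give $A$ the margins $\br$ and $\bc$; the survey~\cite{idel} covers its history and applications.

\begin{defn}[Matrix scaling]
A pair of positive vectors $(\bx,\by)$ \emph{scales} $A$ if $P=D(\bx)AD(\by)$ has row sums $\br$ and column sums $\bc$, that is,
\begin{equation}\label{eq:scaling}
 x_i(A\by)_i=r_i,\qquad y_j(A^T\bx)_j=c_j,\qquad i\in[M],\ j\in[N].
\end{equation}
The entries of such a pair are called \emph{scaling factors} of $A$.
\end{defn}

These factors are well defined by the following classical result.

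\begin{thm}[Existence and uniqueness; Sinkhorn~\cite{sinkhorn}]\label{thm:sinkhorn}
Every positive matrix is scaled by some pair $(\bx,\by)$, and the pairs that scale it are exactly $(\alpha\bx,\alpha^{-1}\by)$ with $\alpha>0$.
\end{thm}

Now let $\wt A$ be a random matrix with entries in $[a,b]$, where $a>0$, and put $A=\mathbb{E}[\wt A]$ and $\kappa=b/a$. The main theorem of Landa~\cite[Theorem~3]{landa} is a concentration inequality for the scaling factors of $\wt A$ around those of $A$. His proof has two steps. By Hoeffding's inequality, a pair that scales $A$ approximately scales $\wt A$. By a stability estimate~\cite[Lemma~9]{landa}, an approximate scaling is close to an exact one. The second step is the long one. It extends Sinkhorn's uniqueness argument by relating the four extreme ratios between the approximate and exact factors, bounding the average distance of the ratios from each extreme, inserting a priori bounds on both pairs, and recentering at a geometric mean. Landa and Cheng~\cite[Lemma~A.2]{landacheng} give a variant for symmetric matrices with zero diagonal.

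There are other routes to stability. Franklin and Lorenz~\cite{franklin} bound the distance to an exact scaling in Hilbert's projective metric, using Birkhoff's contraction theorem~\cite{birkhoff}; a direct proof of contraction, through an estimate for Gibbs kernels, is in~\cite{merigot}. Such bounds concern the logarithms of the factors, up to an additive constant. For a relative error $\delta$ in the margins, Birkhoff's theorem gives a multiplicative error $(1+\delta)^{\mathcal{O}(\kappa)}$. To reach Landa's statement this way, one must still fix the free scalar and argue separately when $\kappa\delta$ is large. More recently, Duan, Lyu and Powell~\cite{duan} proved stability by linearization and a Banach fixed-point argument, and deduced concentration for independent sub-exponential entries. Their estimate allows zero entries, which we do not treat, but requires the error in the margins to lie below a threshold that depends on the matrix.

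Our contribution is a proof of stability, Lemma~\ref{lem:stability}, that needs no a priori bounds on the factors, no contraction or fixed-point theorem, and no smallness assumption. We normalize the two vectors of column factors to have the same sum. One pass through the rows and columns then gives a linear inequality for their largest ratio, and all the required bounds follow from it. We retain Landa's two-step plan and his use of Hoeffding's inequality. Looking at an extreme ratio goes back to Sinkhorn~\cite{sinkhorn}, and our use of the lower bound $a$ is the minorization device of Markov and Doeblin from the theory of Markov chains (see~\cite{seneta}).

The resulting concentration inequality, which contains Landa's, is Theorem~\ref{thm:main} in Section~\ref{sec:concentration}. Its complete proof occupies Sections~\ref{sec:lemma} and~\ref{sec:mainproof} and quotes only Theorem~\ref{thm:sinkhorn} and Hoeffding's inequality. Sections~\ref{sec:asymptotic} and~\ref{sec:operator} record the asymptotic consequences, and Section~\ref{sec:examples} gives two examples.

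\section{Main results}

\subsection{Concentration of the scaling factors}\label{sec:concentration}

\begin{thm}[Concentration of scaling factors]\label{thm:main}
Let $\wt A\in\mathbb{R}^{M\times N}$ be a positive random matrix with $\wt A_{i,j}\in[a_{i,j},b_{i,j}]$ almost surely, and set
\[
 a=\min_{i,j}a_{i,j}>0,\qquad b=\max_{i,j}b_{i,j},\qquad d=\max_{i,j}\,(b_{i,j}-a_{i,j}),\qquad \kappa=\frac ba .
\]
Assume that the entries of any one row of $\wt A$ are independent, and that so are the entries of any one column. Let $(\bx,\by)$ be any pair that scales $A=\mathbb{E}[\wt A]$, and let $(\wt\bx,\wt\by)$ be the unique pair that scales $\wt A$ and has $\Vert\wt\by\Vert_1=\Vert\by\Vert_1$. Then for every $\delta\in(0,1]$, with probability at least
\begin{equation}\label{eq:prob}
 1-2M\exp\left(-\frac{\delta^2s^2}{C_p^2\Vert\bc\Vert_2^2}\right)
  -2N\exp\left(-\frac{\delta^2s^2}{C_p^2\Vert\br\Vert_2^2}\right),
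\end{equation}
all $i\in[M]$ and $j\in[N]$ satisfy
\begin{equation}\label{eq:error}
 \frac{|\wt x_i-x_i|}{x_i}\le 3\kappa\delta\le\frac{C_e\,\delta s}{M\min_k r_k},
 \qquad\qquad
 \frac{|\wt y_j-y_j|}{y_j}\le 3\kappa\delta\le\frac{C_e\,\delta s}{N\min_k c_k},
\end{equation}
where $C_p=\sqrt2\,bd/a^2$ and $C_e=1+2\kappa^{7/2}$.
\end{thm}

If $d=0$, then $\wt A=A$ almost surely and \eqref{eq:prob} is read as $1$, so we assume $d>0$ from now on.

Theorem~3 of~\cite{landa} takes the pair with $\Vert\bx\Vert_1=\Vert\by\Vert_1$ and asserts that some pair scaling $\wt A$ obeys the outer bounds in~\eqref{eq:error} with probability at least~\eqref{eq:prob}. It is therefore contained in Theorem~\ref{thm:main}, with the same constants $C_p$ and $C_e$ and the same range of $\delta$. Note that our pair $(\wt\bx,\wt\by)$ does not depend on $\delta$.

The proof is in Section~\ref{sec:mainproof}, and the idea is as follows. Suppose that the largest ratio $t=\max_j\wt y_j/y_j$ exceeds $1$ noticeably. As $\wt\by$ and $\by$ have the same sum, $\wt\by$ falls short of $t\by$ by a known total amount, and since $\wt A$ is positive, every row of $\wt A$ registers this shortfall. The row and column constraints pass it back to the column factors, which pushes every ratio $\wt y_j/y_j$ below $t$. This is impossible unless the error in the margins makes up the difference.

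\subsection{Asymptotic convergence of the scaling factors}\label{sec:asymptotic}
Consider a sequence of problems as in Theorem~\ref{thm:main}, with $N\to\infty$ and $M=M_N\to\infty$, in which all entries lie in one fixed interval $[a,b]$ with $0<a<b$. We suppress the dependence on $N$. Let $n=\max\{M,N\}$, and let $\mathcal{E}$ be the largest of the $M+N$ relative errors in~\eqref{eq:error}. Following~\cite{landa}, put
\[
 \rho_1=\frac{\max\{\Vert\br\Vert_2,\Vert\bc\Vert_2\}}{s},\qquad
 \rho_2=\max\left\{\frac{s}{M\min_i r_i},\frac{s}{N\min_j c_j}\right\},
\]
and write $X_N=\Owhp(h_N)$ if $\Pr\{X_N\le Ch_N\}\to1$ for some constant $C$.

\begin{cor}[Convergence rate of scaling factors]\label{cor:rate}
In this setting, $\mathcal{E}=\Owhp(\rho_1\sqrt{\log n})$.
\end{cor}

The proof is in Section~\ref{sec:rateproof}. The rate in~\cite[Theorem~4]{landa} carries the additional factor $\rho_2\ge1$.

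\subsection{Concentration of the scaled matrix in operator norm}\label{sec:operator}
In the same setting, let $\wt P=D(\wt\bx)\wt AD(\wt\by)$, $P=D(\bx)AD(\by)$, and $\rho_3=\sqrt{MN}\,\max_{i,j}r_ic_j/s$.

\begin{cor}[Concentration of $\wt P$ around $P$]\label{cor:operator}
If all entries of $\wt A$ are independent, then $\Vert\wt P-P\Vert_2=\Owhp(\rho_1\rho_3\sqrt{\log n})$.
\end{cor}

This is~\cite[Theorem~6]{landa}, again without the factor $\rho_2$. The proof is in Section~\ref{sec:operatorproof}.

\section{Examples}\label{sec:examples}
Our first example shows the effect of removing $\rho_2$. Take $M=N$ and $\br=\bc=(1/N,1,\ldots,1)$. Then $\rho_1\sim N^{-1/2}$ and $\rho_2\sim N$, so the rate $\rho_1\rho_2\sqrt{\log N}$ diverges, while Corollary~\ref{cor:rate} gives $\mathcal{E}=\Owhp(\sqrt{\log N/N})$.

The second shows that a deterministic stability bound must grow at least linearly in $\kappa$. Given $\kappa,\lambda\ge1$, let $\theta=1+(\kappa+1)(\lambda-1)$ and
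\[
 B=\begin{pmatrix}\kappa&1\\1&\kappa\end{pmatrix},\qquad
 \br=\bc=(\kappa+1,\kappa+1),\qquad \bx=(1,\theta),\qquad \by=(1,\theta^{-1}).
\]
The row and column sums of $D(\bx)BD(\by)$ take the values $\kappa+\theta=\lambda(\kappa+1)$ and $\kappa+\theta^{-1}$. Their product is at least $(\kappa+1)^2$, so both are within a factor $\lambda$ of the target. Every pair $(\bx',\by')$ that scales $B$ has $y_1'=y_2'$, so some $y_j'$ differs from $y_j$ by a factor of at least $\sqrt\theta$. To first order as $\lambda\to1$, this factor is $1+\frac12(\kappa+1)(\lambda-1)$, and the upper bound in Lemma~\ref{lem:stability} below is $1+2\kappa(\lambda-1)$.

\section{Proofs}

\subsection{A lemma supporting the proof of Theorem~\ref{thm:main}}\label{sec:lemma}
We say that positive numbers $u$ and $v$ are \emph{within a factor $\lambda$} of each other if $\lambda^{-1}\le u/v\le\lambda$.

\begin{lem}[Stability of scaling factors]\label{lem:stability}
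Let $B\in\mathbb{R}^{M\times N}$ have entries in $[a,b]$, where $a>0$, and let $\kappa=b/a$ and $\lambda\ge1$. Let $(\bx,\by)$ and $(\bx',\by')$ be pairs of positive vectors with $\Vert\by\Vert_1=\Vert\by'\Vert_1$. Suppose that each row sum and each column sum of $D(\bx)BD(\by)$ is within a factor $\lambda$ of the corresponding sum of $D(\bx')BD(\by')$. Then each entry of $(\bx,\by)$ is within a factor
\[
 T=1+\kappa(\lambda^2-1)
\]
of the corresponding entry of $(\bx',\by')$.
\end{lem}

\begin{proof}
Let $t=\max_j y_j'/y_j$. Since $\by$ and $\by'$ have the same sum, $t\ge1$, so we may write $t=1+\kappa(\gamma-1)$ with $\gamma\ge1$. The vector $t\by-\by'$ is nonnegative and has sum $(t-1)\Vert\by'\Vert_1$. Hence, for every $i$,
\[
 t(B\by)_i-(B\by')_i\;\ge\; a(t-1)\Vert\by'\Vert_1\;=\;(\gamma-1)\,b\Vert\by'\Vert_1\;\ge\;(\gamma-1)(B\by')_i,
\]
that is, $(B\by')_i/(B\by)_i\le t/\gamma$. Comparing first the row sums and then the column sums, we obtain for all $i$ and $j$
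\begin{equation}\label{eq:pass}
 \frac{x_i}{x_i'}\le\lambda\,\frac{(B\by')_i}{(B\by)_i}\le\lambda\,\frac t\gamma,
 \qquad\text{and therefore}\qquad
 \frac{y_j'}{y_j}\le\lambda\,\frac{(B^T\bx)_j}{(B^T\bx')_j}\le\lambda^2\,\frac t\gamma .
\end{equation}
Taking the maximum over $j$ gives $\gamma\le\lambda^2$, so
\[
 \frac t\gamma=\kappa-\frac{\kappa-1}{\gamma}\le\kappa-\frac{\kappa-1}{\lambda^2}=\frac{T}{\lambda^2}.
\]
By~\eqref{eq:pass}, $x_i/x_i'\le T$ and $y_j'/y_j\le T$. The hypotheses are symmetric in the two pairs, so the reciprocal ratios are at most $T$ as well.
\end{proof}

In particular, if two positive matrices are entrywise within a factor $\lambda$, then a pair that scales the first gives the second the margins $\br$ and $\bc$ within a factor $\lambda$, and the lemma applies. As $T\to1$ when $\lambda\to1$, the pair $(\wt\bx,\wt\by)$ in Theorem~\ref{thm:main} is a continuous, hence measurable, function of $\wt A$.

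\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
We use Hoeffding's inequality~\cite[Theorem~2]{hoeffding}: if $S$ is a sum of independent random variables, the $k$th of which lies in an interval of length at most $\ell_k$, then $\Pr\{|S-\mathbb{E}S|>\varepsilon\}\le2\exp(-2\varepsilon^2/\sum_k\ell_k^2)$ for all $\varepsilon>0$.

The entries of $A$ lie in $[a,b]$, so \eqref{eq:scaling} gives $r_i\ge ax_i\Vert\by\Vert_1$, $c_j\ge ay_j\Vert\bx\Vert_1$, and $s\le b\Vert\bx\Vert_1\Vert\by\Vert_1$. Therefore
\begin{equation}\label{eq:product}
 x_iy_j\le\frac{b}{a^2}\,\frac{r_ic_j}{s}.
\end{equation}
The normalized row sum $S_i=\sum_j x_i\wt A_{i,j}y_j/r_i$ has mean $1$ and independent terms. By~\eqref{eq:product}, its $j$th term lies in an interval of length at most $bdc_j/(a^2s)=C_pc_j/(\sqrt2\,s)$. Thus
\[
 \Pr\left\{|S_i-1|>\frac\delta2\right\}\le2\exp\left(-\frac{\delta^2s^2}{C_p^2\Vert\bc\Vert_2^2}\right),
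\]
and the same holds for each normalized column sum, with $\br$ in place of $\bc$. Note that $1-\delta/2\ge1/(1+\delta)$ because $\delta\le1$. So by the union bound, with probability at least~\eqref{eq:prob}, all row and column sums of $D(\bx)\wt AD(\by)$ are within a factor $1+\delta$ of $\br$ and $\bc$, which are the sums of $D(\wt\bx)\wt AD(\wt\by)$.

On this event, Lemma~\ref{lem:stability} with $B=\wt A$ and $\lambda=1+\delta$ places every ratio $\wt x_i/x_i$ and $\wt y_j/y_j$ in $[T^{-1},T]$. Each ratio therefore differs from $1$ by at most $T-1=\kappa(2\delta+\delta^2)\le3\kappa\delta$. The remaining inequalities in~\eqref{eq:error} hold because $s\ge M\min_k r_k$, $s\ge N\min_k c_k$, and $C_e-3\kappa\ge1+2\kappa^2-3\kappa=(2\kappa-1)(\kappa-1)\ge0$. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}\label{sec:rateproof}
Take $a_{i,j}=a$ and $b_{i,j}=b$, so that $C_p$ is a fixed positive constant, and let $\delta=C_p\rho_1\sqrt{2\log n}$. If $\delta\le1$, Theorem~\ref{thm:main} gives $\mathcal{E}\le3\kappa\delta$ with probability at least $1-2(M+N)/n^2\ge1-4/n$. For the other case, note that $\wt A$ and $A$ are entrywise within a factor $\kappa$, so Lemma~\ref{lem:stability} with $B=\wt A$ and $\lambda=\kappa$ shows that
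\begin{equation}\label{eq:crude}
 \mathcal{E}\le\kappa^3\qquad\text{almost surely.}
\end{equation}
If $\delta>1$, this gives $\mathcal{E}\le\kappa^3\delta$. \qed

\subsection{Proof of Corollary~\ref{cor:operator}}\label{sec:operatorproof}
Let $\widehat P=D(\bx)\wt AD(\by)$. By~\eqref{eq:product}, $\max_{i,j}x_iy_j\le b\rho_3/(a^2\sqrt{MN})$, and hence $\Vert\widehat P\Vert_F\le\kappa^2\rho_3$. Also $|\wt P_{i,j}-\widehat P_{i,j}|\le(2+\mathcal{E})\,\mathcal{E}\,\widehat P_{i,j}$. Together with~\eqref{eq:crude}, these bounds give
\[
 \Vert\wt P-P\Vert_2\le\Vert\wt P-\widehat P\Vert_F+\Vert D(\bx)(\wt A-A)D(\by)\Vert_2
 \le(2+\kappa^3)\kappa^2\rho_3\,\mathcal{E}+\frac{b\rho_3}{a^2}\,\frac{\Vert\wt A-A\Vert_2}{\sqrt{MN}}.
\]
Corollary~\ref{cor:rate} handles the first term. For the second we use, as Landa does, \cite[Theorem~4.4.5]{vershynin}: for an absolute constant $C$ and any $u>0$, an $M\times N$ matrix with independent mean-zero entries bounded by $K$ in absolute value has operator norm at most $CK(\sqrt M+\sqrt N+u)$ with probability at least $1-2e^{-u^2}$. With $u=\sqrt n$ this yields $\Vert\wt A-A\Vert_2=\Owhp(\sqrt n)$. Finally, $\sqrt{n/(MN)}=\min\{M,N\}^{-1/2}\le\rho_1$ by the Cauchy--Schwarz inequality, so the second term is $\Owhp(\rho_1\rho_3)$. \qed

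\end{document}
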